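\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\spn}{span}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\sloppy

\title{Circuit odd-covers and the arboricity of binary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frederickson and Michel conjectured that every Eulerian binary
matroid $M\subseteq \F_2^n\setminus\{0\}$ of arboricity $a$ is the
symmetric difference of at most $a$ circuits of $\F_2^n$.
We disprove this and determine the order of the error: in the worst case
one needs $a+\Theta(a/\log a)$ circuits.
When $n/\log a$ and $a/n$ both tend to infinity and $a$ is even,
the worst case is $a+(1+o(1))a/n$.
An error as large as $a^{1-o(1)}$ first becomes possible in dimension
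$(2+o(1))\log_2 a$.
\end{abstract}

\maketitle

\section{Introduction}

We prove the following theorem. Logarithms are to base $2$, and a
{\em circuit} of $\F_2^n$ is a minimal linearly dependent set of
non-zero vectors.

\begin{theorem}\label{main}
For each $\epsilon>0$ and each sufficiently large integer $a$, the
following hold.
\begin{itemize}
\item[(i)] If $M\subseteq\F_2^n$ is a union of $a$ independent sets and
its elements sum to zero, then $M$ is the symmetric difference of at most
$a+\left(\frac12+\epsilon\right)\frac{a}{\log a}$ circuits of $\F_2^n$.
\item[(ii)] If $a$ is even, then, for some $n$, there is such a set $M$
that requires at least
$a+\left(\frac14-\epsilon\right)\frac{a}{\log a}$ circuits.
\end{itemize}
\end{theorem}

Part (i) is proved in Section~\ref{proofs} and part (ii) in
Section~\ref{examples}. We first explain the problem that the theorem
settles.

We identify a simple binary matroid with a set
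$M\subseteq\F_2^n\setminus\{0\}$, and call it {\em Eulerian} if its
elements sum to zero. An {\em odd-cover} of $M$ is a list of circuits of
$\F_2^n$ whose symmetric difference is $M$; these circuits may use vectors
outside $M$. An odd-cover exists exactly when $M$ is Eulerian, and $c_2(M)$
denotes the least number of circuits in one. The {\em arboricity} $a(M)$ is
the least number of independent sets that partition $M$. It is given by a
theorem of Edmonds~[\ref{ed}], in which $r$ denotes rank.

\begin{theorem}[Matroid Partition Theorem]\label{edmonds}
The arboricity of a non-empty loopless matroid $M$ is the maximum of
$\lceil |N|/r(N)\rceil$ over all non-empty sets $N$ of elements of $M$.
\end{theorem}

Frederickson and Michel~[\ref{fm}] proved that $c_2(M)=(1+o(1))a(M)$ as
$a(M)\to\infty$. They proposed that the upper bound holds with no error
term~[\ref{fm}, Conjecture 5.2].

\begin{conjecture}\label{conj}
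Every Eulerian matroid $M\subseteq\F_2^n\setminus\{0\}$ satisfies
$c_2(M)\le a(M)$.
\end{conjecture}

Parity alone gives a small counterexample. Let $N$ consist of the twelve
vectors of $\F_2^4$ outside a two-dimensional subspace, and let
$M\subseteq\F_2^8$ be the direct sum of two copies of $N$. Then $M$ is
Eulerian, $|M|=24$, and $a(M)=3$ by Theorem~\ref{edmonds}. A circuit of
$\F_2^8$ has at most nine elements, and a circuit contained in $M$ has at
most five. So in an odd-cover by at most three circuits there would be
exactly three, each with exactly one element outside $M$. These three
elements cannot cancel in pairs, so $c_2(M)\ge4$.

This example might suggest that adding a constant repairs the conjecture.
Theorem~\ref{main} shows that it does not, and that the correct error term
has order $a/\log a$. We deduce the theorem from two results that also
account for the dimension.

\begin{theorem}\label{upper}
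For each integer $n\ge2$, if $M\subseteq\F_2^n\setminus\{0\}$ is Eulerian
and has arboricity $a$, then
$$ c_2(M)\le a+\frac{\min\left\{a,\ 3\sqrt{n2^n}+2\right\}}{n-1}+3. $$
\end{theorem}

\begin{theorem}\label{lower}
Let $h\ge2$ be an integer and let $0<\epsilon<\frac12$. For each
sufficiently large even integer $a$ and each integer
$n\ge(h+\epsilon)\log a$, there is an Eulerian matroid
$M\subseteq\F_2^n\setminus\{0\}$ of arboricity $a$ with
$$ c_2(M)\ge a+\left(1-\frac1h-\epsilon\right)\frac an. $$
\end{theorem}

Thus, for even $a$, the largest value of $c_2(M)-a$ is $(1+o(1))a/n$ when
$n/\log a\to\infty$ and $a/n\to\infty$. There is also a threshold at
dimension $2\log a$. For $n\le(2-\epsilon)\log a$ the error is
$O(a^{1-\epsilon/2})$, whereas for $n=\lceil(2+\epsilon)\log a\rceil$ it can
have order $a/\log a$. We do not determine the best constant between
$\frac14$ and $\frac12$ in Theorem~\ref{main}.

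\section{Analogues in graph theory}

Borgwardt, Buchanan, Culver, Frederickson, Rombach and Yoo~[\ref{bbc}]
studied the corresponding problems for graphs. There one writes the edge set
of a graph $G$ as a symmetric difference of paths, or of cycles, in the
complete graph on $V(G)$. For paths, linear arboricity plays the part that
arboricity plays here. They showed that, for an Eulerian graph, the least
number of paths matches the linear arboricity once one is allowed to add
isolated vertices.

The geometric counterpart of an isolated vertex is an unused dimension. One
such dimension is enough to make Conjecture~\ref{conj} true.

\begin{theorem}\label{nonspanning}
If $M\subseteq\F_2^n\setminus\{0\}$ is Eulerian and does not span $\F_2^n$,
then $c_2(M)\le a(M)$.
\end{theorem}

Lemma~\ref{chain} below shows that two more circuits suffice whenever
$|M|\le a(M)(n-1)$. So the conjecture can fail by more than two only for
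matroids that are close to being disjoint unions of bases. Our examples are
exactly such unions.

\section{The upper bounds}\label{proofs}

For $X\subseteq\F_2^n$, let $\sigma(X)$ be the sum of the elements of $X$.
We use two ways of making a circuit from a non-empty independent set $J$.
First, $J\sd\{\sigma(J)\}$ is a circuit if $|J|\ge2$ and is empty if $|J|=1$.
(Completing independent sets to circuits is also the approach
of~[\ref{fm}].) Second, if $z\notin\spn(J)$, then
$$ C(J,z)=J\cup\{z,\ z+\sigma(J)\} $$
is a circuit, and $z+\sigma(J)\notin\spn(J)$.

\begin{proof}[Proof of Theorem~\ref{nonspanning}]
Partition $M$ into non-empty independent sets $J_1,\ldots,J_a$, where
$a=a(M)$. Choose $z_0\notin\spn(M)$ and let $z_i=z_{i-1}+\sigma(J_i)$.
No $z_i$ lies in $\spn(M)$, and $z_a=z_0$ since $M$ is Eulerian. Hence the
circuits $C(J_i,z_{i-1})$ form an odd-cover of $M$.
\end{proof}

When $M$ is spanning, this walk can get stuck. The next proof shows that all
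of the restarts can be paid for with two circuits.

\begin{lemma}\label{chain}
Let $M\subseteq\F_2^n\setminus\{0\}$ be Eulerian. If $t$ is an integer with
$t\ge a(M)$ and $|M|\le t(n-1)$, then $c_2(M)\le t+2$.
\end{lemma}

\begin{proof}
We may assume that $M$ is non-empty. Partition $M$ into $t$ independent sets,
possibly empty, so as to minimize the sum of the squares of their sizes. By
the augmentation property, any two of the sizes differ by at most one. So
each set has at most $n-1$ elements. Discard the empty sets.

We use up the sets in phases. At any time, let $K$ be the intersection of the
spans of the unused sets, with $K=\F_2^n$ if there are none. Note that $K$
never shrinks, and that it is a proper subspace as long as some set is
unused. To begin a phase, let $z$ be a standard unit vector outside $K$.
While $z\notin K$, choose an unused set $J$ with $z\notin\spn(J)$, record the
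circuit $C(J,z)$, mark $J$ as used, and replace $z$ by $z+\sigma(J)$. The
phase ends when $z\in K$. We continue with new phases until every set is used.

Let $y_i$ and $K_i$ be the values of $z$ and $K$ at the end of phase $i$, and
let $K_0$ be the initial value of $K$. If $J$ is the last set used in phase
$i$, then $y_i\notin\spn(J)$ and $K_{i-1}\subseteq\spn(J)$. Thus
$y_i\in K_i\setminus K_{i-1}$. So the vectors $y_i$ are distinct and form an
independent set $Y$.

Let $Z$ be the set of unit vectors that begin an odd number of phases. Within
a phase the added vectors cancel, apart from the first and the last. So the
recorded circuits, of which there are at most $t$, have symmetric difference
$M\sd Y\sd Z$. Since $M$ and all circuits have sum zero,
$\sigma(Z)=\sigma(Y)\neq0$. Therefore $Y\sd Z$ is the symmetric difference of
$Y\sd\{\sigma(Y)\}$ and $Z\sd\{\sigma(Z)\}$, each of which is a circuit or is
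empty.
\end{proof}

The union of two disjoint bases with the same sum also has an odd-cover by two
circuits. We next show that such a pair can be created from about $2^{n/2}$
bases. We use the symmetric exchange property, due to Brualdi~[\ref{bru}]: if
$B$ and $B'$ are bases of a matroid and $x\in B\setminus B'$, then there is
$y\in B'\setminus B$ such that $B\sd\{x,y\}$ and $B'\sd\{x,y\}$ are both bases.

\begin{lemma}\label{pair}
Let $n\ge2$ and let $B_1,\ldots,B_b$ be pairwise disjoint bases of $\F_2^n$,
where $b>3\sqrt{n2^n}+2$. Then $B_1\cup\cdots\cup B_b$ has a partition into
$b$ bases, two of which have the same sum.
\end{lemma}

\begin{proof}
For each $i$, fix distinct $x_i,x_i'\in B_i$ and let
$s_i=\sigma(B_i)+x_i+x_i'$. For each ordered triple $(i,j,k)$ of distinct
indices, fix two successive symmetric exchanges. The first exchanges $x_i$
with some $y\in B_j$. The second exchanges $x_i'$, in the basis
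$B_i\sd\{x_i,y\}$, with some $y'\in B_k$. This repartitions
$B_i\cup B_j\cup B_k$ into three bases, one of which has sum $s_i+y+y'$. Call
this sum the {\em value} of the triple.

If two triples with no common index have the same value, then we perform the
exchanges for both and are done. Suppose that there are no two such triples.

\medskip

\noindent
{\bf Claim:}{\em\quad At most $bn$ triples have a given value and have a given
index in a given position.}

\medskip

If $i$ is given, then there are at most $bn$ choices for $y$. The value then
determines $y'$, and $y$ and $y'$ determine $j$ and $k$ because the bases are
disjoint. If $j$ is given, then there are at most $bn$ choices for $i$ and
$y$, and these determine $y'$ and $k$. If $k$ is given, then we choose $i$
and $y'$, and these determine $y$ and $j$. The claim follows.

\medskip

Fix a triple. Each triple with the same value contains one of its three
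indices in one of three positions. So each value occurs at most $9bn$ times,
and $b(b-1)(b-2)\le 9bn2^n$. Then $(b-2)^2\le 9n2^n$, contrary to the choice
of $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Partition $M$ into $a$ independent sets. While more than $3\sqrt{n2^n}+2$ of
them are bases of $\F_2^n$, apply Lemma~\ref{pair} and remove two bases $B$
and $B'$ with a common sum $s$. The set $B\cup B'$ is the symmetric
difference of the circuits $B\cup\{s\}$ and $B'\cup\{s\}$.

Suppose that we remove $p$ pairs. What remains is an Eulerian set $M'$,
partitioned into $a-2p$ independent sets. If $b$ of these are bases, then
$b\le\min\{a,3\sqrt{n2^n}+2\}$ and $|M'|\le(a-2p)(n-1)+b$. By
Lemma~\ref{chain},
$$ c_2(M)\le 2p+c_2(M')\le a+\left\lceil\frac{b}{n-1}\right\rceil+2, $$
which gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
We may assume that $M$ is non-empty, so $n\ge2$, and we apply
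Theorem~\ref{upper}, noting that $a(M)\le a$. If $n\ge2\log a-4\log\log a$,
then
$$ c_2(M)-a\le\frac{a}{n-1}+3\le\left(\frac12+o(1)\right)\frac{a}{\log a}. $$
Otherwise $2^{n/2}\le a/(\log a)^2$, and so $c_2(M)\le a+O(a/(\log a)^2)$.
\end{proof}

\section{Extremal examples}\label{examples}

Each of our examples is a union of $a$ disjoint bases with exactly $a$
elements outside a certain hyperplane. These $a$ elements carry labels, and
the rest of the matroid is arranged so that a few efficient circuits cannot
cancel a few labels. The labels are built from two standard tools of coding
theory: the greedy argument of Varshamov~[\ref{var}], and the codes of Bose
and Ray-Chaudhuri~[\ref{brc}] and Hocquenghem~[\ref{hoc}]. We write
$\mathbf 1$ for the all-ones vector.

\begin{lemma}\label{labels}
Let $h\ge2$ and let $k$, $\delta$ and $\ell$ be positive integers with
$$ \ell-1-\delta\log(\ell+1)\ge(h-1)k. $$
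Then there is a set $T\subseteq\F_2^\ell$ of size $2^k$ such that, for each
non-empty $X\subseteq T$ of even size less than $2h$, the vector $\sigma(X)$
has Hamming distance greater than $\delta$ from both $0$ and $\mathbf 1$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of vectors within distance $\delta$ of $0$ or $\mathbf 1$,
so $|Z|\le2(\ell+1)^\delta$. Let $K$ be a maximal subspace with
$K\cap Z=\{0\}$. By maximality $K+Z=\F_2^\ell$, and hence $\dim K\ge(h-1)k$.
Choose an $\F_2$-linear injection $\theta:(\F_{2^k})^{h-1}\to K$, and let
$$ T=\left\{\theta(x,x^3,\ldots,x^{2h-3}): x\in\F_{2^k}\right\}. $$

Since $\sigma(X)\in K$, it suffices to show that $\sigma(X)\ne0$. Suppose
otherwise, and let $X'\subseteq\F_{2^k}$ correspond to $X$. Then
$\sum_{x\in X'}x^j=0$ for each odd $j\le2h-3$. By squaring, the same holds
for all $j$ with $1\le j\le2h-2$. It also holds for $j=0$, because $|X'|$ is
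even. Thus the columns of the square Vandermonde matrix on $X'$ sum to zero,
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $\eta=\epsilon/6$ and $\delta=\lceil6/\eta\rceil+2h$. Let
$$ k=\lceil\log a\rceil,\qquad m=k+\lceil\log k\rceil+1,\qquad \ell=n-m-1. $$
For large $a$ we have $am<2^m$ and $\ell\ge(h-1+\epsilon/2)k$. Since $\delta$
does not depend on $a$ or $n$, we may also assume that $\ell>\delta$ and that
Lemma~\ref{labels} applies. Let $T$ be the set that it provides.

Write $\F_2^n=F\oplus U\oplus\spn(z)$, where $F$ is identified with the field
$\F_{2^m}$ and $U=\F_2^\ell$ has standard basis $e_1,\ldots,e_\ell$. Let $H$ be
the hyperplane $F\oplus U$, and let $\alpha$ be a primitive element of $F$.
We take $M=L_0\cup L_1\cup\cdots\cup L_\ell\cup D$, where
\begin{itemize}
\item[(i)] $L_0=\{\alpha^j:0\le j<am\}$;
\item[(ii)] $L_i$ is an $a$-element subset of $e_i+F$, for $1\le i\le\ell$;
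\item[(iii)] $D$ consists of $a-1$ vectors of $z+T$, together with the sum
$z^*$ of all of the vectors chosen so far.
\end{itemize}
Since $a-1$ is odd, $z^*\notin H$. By changing one element of $L_1$ if
necessary, we may assume that $z^*$ has non-zero component in $F$. Then
$z^*\notin z+T$, so $|D|=a$ and $M$ is Eulerian.

Any $m$ consecutive powers of $\alpha$ form a basis of $F$. Adding one element
from each of $L_1,\ldots,L_\ell,D$ gives a basis of $\F_2^n$. So $M$ is a
disjoint union of $a$ bases, and $a(M)=a$.

Consider an odd-cover $C_1,\ldots,C_t$ of $M$; we may assume that $t\le2a$.
Assign each element of $M$ to one circuit that contains it, and let
$O_j\subseteq C_j$ be the set assigned to $C_j$. Each vector $v\in\F_2^n$ lies
in $C_j\setminus O_j$ for an even number of indices $j$. Pair up these indices,
for each $v$, and regard the pairs as the edges of a multigraph $G$ on
$\{1,\ldots,t\}$. The degree of $j$ in $G$ is $|C_j|-|O_j|$. In particular, if
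$O_j$ is dependent, then $O_j=C_j$ and $j$ is an isolated vertex.

Let $W=n-1+\eta m$. Consider a component of $G$ with $q$ vertices, and let $N$
be the union of the sets $O_j$ over its vertices. Each circuit sums to zero,
and the unassigned vectors cancel in pairs within the component, so
$\sigma(N)=0$. Define the {\em excess} of the component to be
$$ |N|+\eta|N\cap F|-qW=|N|-q(n-1)-\eta f, $$
where $f=qm-|N\cap F|$. The sets $N$ partition $M$, so the excesses of the
components have sum
\begin{equation}\label{total}
an+\eta am-tW=a-(t-a)W.
\end{equation}

In the following three claims we fix a component with positive excess. Let
$d=|N\cap D|$, and let $n_i=|N\cap L_i|$ for $1\le i\le\ell$.

\medskip

\noindent
{\bf Claim 1:}{\em\quad The excess is at most $2$. Moreover, $0\le f<2/\eta$
and $|N|>q(n-1)$.}

\medskip

Suppose that $O_j\cap F$ is dependent for some vertex $j$ of the component.
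Then $q=1$ and $N=C_j\subseteq F$. So the excess is at most
$(1+\eta)(m+1)-W=1+\eta-\ell$, which is negative. Hence each $O_j\cap F$ is
independent, and $f\ge0$. The component has at least $q-1$ edges and each
circuit has at most $n+1$ elements, so
$$ |N|\le q(n+1)-2(q-1)=q(n-1)+2. $$
The claim now follows from the definition of the excess.

\medskip

\noindent
{\bf Claim 2:}{\em\quad $\sum_{i=1}^{\ell}|n_i-q|\le 2f+2q+d$.}

\medskip

Write $x^+=\max\{x,0\}$. If $O_j$ meets exactly $p$ of the sets
$L_1,\ldots,L_\ell$, then $O_j\cap H$ has rank at most $m+p$. As it is a subset
of a circuit, it has at most $m+p+1$ elements. Thus
$$ \sum_{i=1}^{\ell}\left(|O_j\cap L_i|-1\right)^+\le m+1-|O_j\cap F|. $$
Summing over the component gives $\sum_i(n_i-q)^+\le f+q$. On the other hand,
by Claim~1 and since $n-1=m+\ell$,
$$ \sum_{i=1}^{\ell}(n_i-q)=|N|-q(n-1)+f-d\ge-d. $$
The claim follows because $|x|=2x^+-x$.

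\medskip

\noindent
{\bf Claim 3:}{\em\quad Either $q>1/\eta$, or $d\ge2h$, or $z^*\in N$.}

\medskip

Suppose that none of these holds. By Claims~1 and~2, we have $n_i=q$ for all
but at most $\delta$ values of $i$. So the vector $u=\sum_i n_ie_i\in U$ is
within Hamming distance $\delta$ of $q\mathbf 1$, which is $0$ or $\mathbf 1$.
Since $z^*\notin N$, we have $N\cap D=z+X$ for some $X\subseteq T$. Comparing
components in the equation $\sigma(N)=0$ shows that $d=|X|$ is even and that
$\sigma(X)=u$. By Lemma~\ref{labels}, $X$ is empty.

Hence $u=0$ and $N\subseteq H$. Since $|N|>q(n-1)$, some set $O_j$ in the
component has at least $n$ elements. It lies in $H$, so it is dependent, and
therefore $q=1$. But then $0$ is within distance $\delta$ of $\mathbf 1$,
whereas $\ell>\delta$. This establishes the claim.

\medskip

At most $\eta t$ components have more than $1/\eta$ vertices, at most $a/(2h)$
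have $d\ge2h$, and only one has $z^*\in N$. So, by (\ref{total}) and Claims~1
and~3,
$$ a-(t-a)W\le2\left(\eta t+\frac{a}{2h}+1\right). $$
Since $t\le2a$ and $a$ is large, this gives
$(t-a)W\ge\left(1-\frac1h-5\eta\right)a$. Finally $W\le(1+\eta)n$, so
$$ t-a\ge\left(1-\frac1h-6\eta\right)\frac an
=\left(1-\frac1h-\epsilon\right)\frac an, $$
which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
We may assume that $\epsilon<\frac14$. Apply Theorem~\ref{lower} with $h=2$ and
$n=\lceil(2+\epsilon)\log a\rceil$. For large $a$ we have
$n\le(2+2\epsilon)\log a$, and so
$$ c_2(M)-a\ge\frac{\frac12-\epsilon}{2+2\epsilon}\cdot\frac{a}{\log a}
\ge\left(\frac14-\epsilon\right)\frac{a}{\log a} $$
for the resulting matroid $M$.
\end{proof}

\section*{References}

\newcounter{refs}

\begin{list}{[\arabic{refs}]}%
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

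\item\label{bbc}
S. Borgwardt, C. Buchanan, E. Culver, B. Frederickson, P. Rombach, Y. Yoo,
Path odd-covers of graphs,
arXiv preprint (2023).

\item\label{brc}
R.C. Bose, D.K. Ray-Chaudhuri,
On a class of error correcting binary group codes,
Information and Control 3 (1960) 68--79.

\item\label{bru}
R.A. Brualdi,
Comments on bases in dependence structures,
Bull. Austral. Math. Soc. 1 (1969) 161--167.

\item\label{ed}
J. Edmonds,
Minimum partition of a matroid into independent subsets,
J. Res. Nat. Bur. Standards Sect. B 69B (1965) 67--72.

\item\label{fm}
B. Frederickson, L. Michel,
Circuit decompositions of binary matroids,
arXiv:2306.14236 (2023).

\item\label{hoc}
A. Hocquenghem,
Codes correcteurs d'erreurs,
Chiffres 2 (1959) 147--156.

\item\label{var}
R.R. Varshamov,
Estimate of the number of signals in error correcting codes,
Dokl. Akad. Nauk SSSR 117 (1957) 739--741.

\end{list}

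\end{document}
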